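# A local Kakutani theorem for Poisson cluster processes, shot noises, and Boolean models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article studies random fields obtained by superposing a Poisson collection of unobserved clusters of bounded diameter. Every Rényi divergence of order in $(0,1)$ between two such fields is shown to be comparable to the sum of the squared Hellinger distances between their marginals on overlapping windows of a fixed size. The constants depend only on the order, the geometry, and a bound on the mean number of clusters meeting a site. The clusters may overlap, percolate, and carry arbitrarily many points. Necessary and sufficient conditions for absolute continuity and mutual singularity follow. They apply to all finitely dependent infinitely divisible point processes with void probabilities bounded away from zero, and to shot noises and Boolean models. Applications include the efficiency of local tests and composite likelihoods, and an explicit equivalence criterion for Matérn cluster processes.

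**Keywords:** Poisson cluster process, Cox process, shot noise, Boolean model, Rényi divergence, Hellinger distance, Kakutani dichotomy, composite likelihood

## 1 Introduction

Many models of spatial statistics are built by scattering random objects, here called clusters, according to a Poisson point pattern and superposing them. Finite point sets give Poisson cluster processes, functions give shot noises, and compact sets give Boolean models [CSKM13, DV08]. The law $L_\lambda$ of the superposition is determined by the intensity measure $\lambda$ of the clusters. A basic statistical question is how well one realisation distinguishes $L_\lambda$ from $L_\mu$.

If the clusters are observed, the answer is classical. In analogy with Kakutani's theorem for product measures [Kak48], Poisson laws satisfy $P_\lambda\ll P_\mu$ if and only if $\lambda\ll\mu$ and the Hellinger distance of $\lambda$ and $\mu$ is finite [Bro71, Lie75, Tak90]. Leskelä [Les24] proves this on arbitrary measurable spaces and identifies the Rényi divergences of $P_\lambda,P_\mu$ with Tsallis divergences of $\lambda,\mu$. Data processing then gives one-sided results for superpositions; see [Lie87, BD09] for work in this direction. Such bounds can be infinite even when $L_\lambda$ and $L_\mu$ are equivalent (Remark 4.5). The extension of the theory to mechanisms that lose information, Cox processes and shot noises among them, is posed as a problem in [Les24, Section 8].

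The difficulty is that the likelihood of a superposition is a sum over all ways of breaking the observation into clusters. When the clusters percolate, this sum does not split into local factors. For Bayesian networks, Daskalakis and Pan [DP17] bound the squared Hellinger distance by a sum over local marginals, and [DDF21] gives related bounds for Markov random fields. Those arguments rely on a factorisation into local terms, whereas cluster processes are typically not Markov of finite range [BLM96]. For general finitely dependent fields no such bound holds (Section 3.4).

### 1.1 Main contributions

The main result (Theorem 3.1) is the two-sided estimate

$$
R_\alpha(L_\lambda\|L_\mu)\ \asymp\ \sum_v H^2(L_\lambda^v,L_\mu^v),\qquad 0<\alpha<1,
$$

where $L^v_\lambda$ is the marginal on a window of fixed size around the site $v$. It holds at every bounded intensity. No background of isolated points, moment condition on the clusters, or comparability of $\lambda$ and $\mu$ is required. Theorem 3.2 gives bounds for the Kullback–Leibler divergence and higher orders. Theorem 3.3 shows that Kakutani's criterion remains valid with overlapping windows in place of independent coordinates. None of the assumptions can be dropped.

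The proof has three parts.

1. Conditioning on an empty collar isolates the clusters inside a window. This is the mechanism behind the Markov property in [BLM96].
2. A gluing inequality shows that $\lambda$ can be exchanged for $\mu$ on overlapping blocks, one block at a time, at a local cost.
3. The exchanges are performed by a resampling scheme that leaves the observation unchanged. Its weights are formed as in annealed importance sampling [Nea01] and controlled with the Lovász local lemma.

### 1.2 Outline

Section 2 fixes the notation and assumptions. Section 3 states the main results, and Section 4 applies them. Section 5 contains the proofs, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Divergences

For probability measures with densities $p,q$, let $H^2(P,Q)=\frac12\int(\sqrt p-\sqrt q)^2$ and $R_\alpha(P\|Q)=\frac1{\alpha-1}\log\int p^\alpha q^{1-\alpha}$. The order $\alpha=1$ refers to the Kullback–Leibler divergence. Thus $R_{1/2}=-2\log(1-H^2)$, and $P\perp Q$ if and only if $R_{1/2}(P\|Q)=\infty$.

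We use the following facts from [EH14]. The divergence $R_\alpha$ is nondecreasing in $\alpha$, additive over products, and contracted by measurable maps. It converges along increasing sequences of sigma-algebras. For $0<\alpha<1$,

$$
\min\Big(1,\frac{\alpha}{1-\alpha}\Big)R_{1/2}\ \le\ R_\alpha\ \le\ \max\Big(1,\frac{\alpha}{1-\alpha}\Big)R_{1/2}. \tag{2.1}
$$

### 2.2 Poisson superpositions

Let $V$ be a finite or countable graph with degrees at most $\Delta$. For each site $v$, let $S_v$ be a standard Borel space with a measurable, commutative and associative addition having a neutral element $0$. A *cluster* is a nonzero element $x$ of $S=\prod_v S_v$. We say that $x$ *meets* $A\subset V$ if $x_v\neq0$ for some $v\in A$, and that $x$ *lies in* $A$ if it vanishes outside $A$.

For a measure $\lambda$ on clusters, let $\eta$ be a Poisson point pattern with intensity $\lambda$ and law $P_\lambda$. The *superposition* is the coordinatewise sum

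$$
X=\sum_{x\in\eta}x,
$$

and its law is denoted by $L_\lambda$. Then $L_{\lambda+\nu}=L_\lambda*L_\nu$. We write $\lambda_A$ for the restriction of $\lambda$ to the clusters lying in $A$, and $\lambda^U$ for its restriction to the clusters not meeting $U$.

### 2.3 Assumptions and windows

Throughout, both $\lambda$ and $\mu$ satisfy the following conditions.

- **(A1) Finite range.** For almost every cluster, any two distinct sites that it meets are adjacent.
- **(A2) Bounded load.** $\lambda\{x:x_v\ne0\}\le M$ for all $v$.
- **(A3) No cancellation.** Almost surely, $X_v=0$ only if no cluster of $\eta$ meets $v$.

Any finite range reduces to (A1) by adding edges. Condition (A2) makes each coordinate of $X$ a finite sum. Condition (A3) is automatic when $x+y=0$ implies $x=y=0$.

Let $B_v$ and $W_v$ be the balls of radii 1 and 2 around $v$, and set $D=\Delta^2+1\ge|W_v|$. Let $L^v_\lambda$ be the marginal of $L_\lambda$ on the *window* $W_v$, and define

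$$
h_v=H(L^v_\lambda,L^v_\mu).
$$

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $\Delta$ and $M$ and may change from line to line.

## 3 Information divergences of Poisson superpositions

Sections 3.1 and 3.2 compare global and local divergences. Section 3.3 characterises absolute continuity, and Section 3.4 examines the assumptions.

### 3.1 Orders below one

**Theorem 3.1.** *Under* (A1)–(A3),

$$
c\sum_{v\in V}h_v^2\ \le\ R_{1/2}(L_\lambda\|L_\mu)\ \le\ C\sum_{v\in V}h_v^2 .
$$

*The same holds for $R_\alpha$ with any $0<\alpha<1$, with constants that also depend on $\alpha$.*

*Proof.* Section 5.3. ∎

The estimate is valid whether the sum is small, large, or infinite. It therefore governs error exponents as well as small perturbations.

### 3.2 Higher orders

Write $J_\beta(P,Q)=R_\beta(P\|Q)+R_\beta(Q\|P)$.

**Theorem 3.2.** *Let $\alpha\ge1$ and $\beta=8^{D+1}\max(\alpha,2)$. Under* (A1)–(A3), *there is a constant $C_\alpha$ depending only on $\alpha,\Delta,M$ such that*

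$$
c\sum_v R_\alpha(L^v_\lambda\|L^v_\mu)\ \le\ R_\alpha(L_\lambda\|L_\mu)\ \le\ C_\alpha\sum_vJ_\beta(L^v_\lambda,L^v_\mu).
$$

*Proof.* Section 5.4. ∎

### 3.3 Absolute continuity and mutual singularity

**Theorem 3.3.** *Under* (A1)–(A3):

(i) *$L_\lambda\perp L_\mu$ if and only if $\sum_vh_v^2=\infty$.*

(ii) *$L_\lambda\ll L_\mu$ if and only if $\sum_vh_v^2<\infty$ and $L_\lambda^v\ll L_\mu^v$ for all $v$.*

*In particular, superpositions with equivalent window marginals are either equivalent or mutually singular.*

*Proof.* Section 5.5. ∎

### 3.4 Role of the assumptions

In each example below the two laws are mutually singular, although $\sum_vh_v^2<\infty$ for windows of any fixed radius $\rho$. In the first three, $V$ is the disjoint union of the paths $\{-k,\dots,k\}$, $k\ge1$, and $e_i$ is the unit vector at site $i$ of the $k$th path.

**Without (A1).** Take $S_v=\mathbb Z_+$. Let $\lambda$ give mass 1 to $e_{-k}+e_k$, and let $\mu$ give mass 1 to each of $e_{-k}$ and $e_k$. The two ends of every path agree under $L_\lambda$, and they differ on infinitely many paths under $L_\mu$. Only finitely many windows contain both ends of a path, and all other windows have $h_v=0$.

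**Without (A2).** Take $S_v=\mathbb Z_+$. Let $\lambda$ give mass $4^k$ to each $e_i+e_{i+1}$, and let $\mu$ give in addition mass 1 to $e_0$. The sum $\sum_i(-1)^iX_i$ counts the clusters $e_0$ on a path, so the laws are singular.

Let $N_i$ count the clusters $e_i+e_{i+1}$. In a window containing 0 with right end $b<k$, adding $e_0$ has the same effect as replacing $N_j$ by $N_j+(-1)^j$ for $0\le j\le b$. Shifting a Poisson law of mean $4^k$ by one changes it by at most $2^{-k}$ in total variation. Hence $h_v^2\le(2\rho+1)2^{-k}$ for these windows. Windows not containing 0 have $h_v=0$.

**Without (A3).** Take $S_v=\mathbb Z/2\mathbb Z$. Let $\lambda$ give mass 1 to each $e_i+e_{i+1}$, and let $\mu$ give in addition mass $1/k$ to $e_0$. The total parity vanishes on all paths under $L_\lambda$. It is nonzero on infinitely many paths under $L_\mu$, by the Borel–Cantelli lemma. The substitution above now changes a window law by a bounded density, and it is applied with probability at most $1/k$. Hence $h_v^2=O(k^{-2})$.

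**Without the superposition structure.** Let $\sigma_1,\sigma_2,\dots$ be independent signs with means $0$ under one law and $(i+1)^{-1/2}$ under the other. Put $X_i=1(\sigma_i\neq\sigma_{i+1})$. Both fields are 1-dependent, and $X_i=0$ has probability at least $1/2$. The likelihood ratio in the window at $i$ is $1+O(1/i)$, so $h_i^2=O(i^{-2})$. However, $X$ determines $\sigma$ up to a global sign, and Kakutani's theorem gives singularity.

## 4 Applications

Sections 4.1 and 4.2 describe the models covered. Section 4.3 discusses testing and estimation, and Section 4.4 works out the criterion for Matérn cluster processes. In $\mathbb R^d$ we use the cells $C_v=r(v+[0,1)^d)$, $v\in\mathbb Z^d$, with $u,v$ adjacent when $\|u-v\|_\infty=1$. The windows are then cubes of side $5r$.

### 4.1 Infinitely divisible point processes

**Theorem 4.1.** *Let $P,Q$ be the laws of two infinitely divisible point processes on $\mathbb R^d$. Assume that, for both, the restrictions to any two nonadjacent cells are independent and every cell is empty with probability at least $e^{-M}$. Then Theorems 3.1–3.3 hold for $P$ and $Q$.*

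*Proof.* Let $S_v$ be the space of finite point patterns in $C_v$, so that (A3) is automatic. An infinitely divisible point process is a Poisson superposition, with intensity $\lambda$ given by its KLM measure [DV08, Section 10.2]. Its void probabilities are $P\{X(A)=0\}=\exp(-\lambda\{x:x(A)>0\})$, which gives (A2). Apply this formula to two nonadjacent cells and to their union. Independence then shows that the clusters meeting both cells form a $\lambda$-null set, which gives (A1). ∎

The theorem covers Neyman–Scott and shot noise Cox processes with bounded displacements and bounded parent intensities, whatever the offspring distribution. It also covers Cox processes directed by finitely dependent infinitely divisible random measures whose mean mass per cell is bounded, including gamma-driven models.

### 4.2 Shot noises and Boolean models

For a shot noise whose pulses have supports of diameter less than $r$, take $S_v=L^1(C_v)$. Condition (A3) holds for nonnegative pulses. It also holds for signed pulses multiplied by independent amplitudes with a continuous law.

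For a Boolean model with compact grains of diameter less than $r$, let $S_v$ consist of the closed subsets of $\overline{C_v}$, with union as the addition. The grains need not be convex, connected, or identifiable from the union.

In both cases Theorems 3.1–3.3 apply as soon as the mean number of clusters meeting a cell is bounded.

### 4.3 Local tests and composite likelihood

Colour $V$ with $m=m(\Delta)$ colours so that distinct sites of the same colour are at distance at least 6. By (A1), no cluster meets two windows of the same colour. Hence *the windows of one colour are independent*.

**Theorem 4.2.** *For every test between $L_\lambda$ and $L_\mu$, the sum of the two error probabilities is at least $\frac12\exp(-C\sum_vh_v^2)$. For a suitable colour, the likelihood ratio test based on the windows of that colour has error sum at most $\exp(-\frac1m\sum_vh_v^2)$.*

*Proof.* The least error sum between two laws lies between $\frac12(1-H^2)^2$ and $1-H^2$. Theorem 3.1 gives the first claim. For the second, choose a colour that carries at least a fraction $1/m$ of $\sum_v h_v^2$ and use independence. ∎

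The next result concerns the block composite likelihood $\prod_v L^v_{\lambda_\theta}(X|_{W_v})$; see [VRF11] for background.

**Theorem 4.3.** *Let $V$ be finite, and let $(\lambda_\theta)_{\theta\in\mathbb R}$ satisfy* (A1)–(A3) *with a common $M$. Assume that the law of $X$ and its window marginals are differentiable in quadratic mean at $\theta_0$, with scores $\ell$ and $\ell_v=E(\ell\mid X|_{W_v})$, and that $I=E\ell^2>0$. Then the Godambe information of the composite score $\ell_*=\sum_v\ell_v$ satisfies*

$$
\frac{(E\,\ell\ell_*)^2}{E\ell_*^2}\ \ge\ c\,I .
$$

*Proof.* Let $I_v=E\ell_v^2$. Apply Theorem 3.1 to the parameters $\theta_0$ and $\theta_0+t$, divide by $t^2$, and let $t\to0$. This gives $I\le C\sum_vI_v$. Moreover $E\,\ell\ell_*=\sum_vI_v$, and independence within colours gives $E\ell_*^2\le m\sum_vI_v$. ∎

Windows of a fixed size thus retain a fixed fraction of the Fisher information, uniformly over all submodels and observation regions.

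### 4.4 Matérn cluster processes

Let the parents form a Poisson pattern on $\mathbb R^d$ with intensity function $f$. A parent at $z$ produces a Poisson pattern with intensity $k(\cdot-z)$, where $k$ is a positive constant times the indicator of a centred ball. Denote the law of all offspring by $Q_f$. Define

$$
\|u\|_*^2=\int|\hat u(\xi)|^2(1+|\xi|)^{-d-1}\,d\xi ,
$$

with the value $\infty$ when $\hat u$ is not a function. This is a norm of the Sobolev space $H^{-(d+1)/2}$.

**Theorem 4.4.** *Let $f,g$ be measurable with values in $[a,b]\subset(0,\infty)$. For $0<\alpha<1$,*

$$
R_\alpha(Q_f\|Q_g)\asymp\|f-g\|_*^2,
$$

*with constants depending only on $\alpha,a,b,k,d$. The laws $Q_f,Q_g$ are equivalent if $\|f-g\|_*<\infty$, and mutually singular otherwise.*

*Proof.* Section 5.6. ∎

**Remark 4.5.** Take $g=1$ and $f(z)=1+\frac12\sin|z|^2$. The parent processes are mutually singular because $f-g\notin L^2$. The Fourier transform of $f-g$ is bounded, so the cluster processes are equivalent.

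## 5 Proofs

### 5.1 Local estimates

**Lemma 5.1.** *Let $A\subset B_v$. The event that $X$ vanishes on $W_v\setminus A$ has probability at least $e^{-MD}$. Given this event, $X|_{W_v}$ has law $L_{\lambda_A}$. Consequently,*

$$
H(L_{\lambda_A},L_{\mu_A})\le2e^{MD/2}h_v .
$$

*Proof.* By (A3), the event almost surely coincides with the absence of clusters meeting $W_v\setminus A$. Condition (A2) gives the bound on its probability. Conditioning on it removes these clusters and leaves the law of the others unchanged. By (A1), a cluster meeting $A$ lies in $W_v$. Hence the remaining clusters that meet $W_v$ are exactly those lying in $A$.

For the last claim, use the inequality $\big\|\phi/\|\phi\|-\psi/\|\psi\|\big\|\le2\|\phi-\psi\|/\|\phi\|$ in $L^2$. Apply it to the square roots of the two window densities, restricted to the event. ∎

The next lemma glues local information over overlapping sets.

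**Lemma 5.2.** *Let $B\subset V$ be finite and $\delta=\max_{A\subset B}H(L_{\lambda_A},L_{\mu_A})$. Given $A_1,\dots,A_n\subset B$, let $\nu$ equal $\mu$ on the clusters lying in at least one $A_i$, and $\lambda$ on all others. Then*

$$
H(L_{\nu_A},L_{\lambda_A})\le(2^n-1)\delta\qquad\text{for all }A\subset B .
$$

*Proof.* The case $n=0$ is trivial. Let $\nu'$ be the measure defined by $A_1,\dots,A_{n-1}$, and put $A'=A\cap A_n$. The measures $\nu_A$ and $\nu'_A$ differ only on clusters lying in $A'$, and $\nu_{A'}=\mu_{A'}$. Convolution with a common law contracts $H$. Therefore

$$
\begin{aligned}
H(L_{\nu_A},L_{\lambda_A})
&\le H(L_{\mu_{A'}},L_{\nu'_{A'}})+H(L_{\nu'_A},L_{\lambda_A})\\
&\le H(L_{\mu_{A'}},L_{\lambda_{A'}})+H(L_{\lambda_{A'}},L_{\nu'_{A'}})+H(L_{\nu'_A},L_{\lambda_A}).
\end{aligned}
$$

By induction, this is at most $\delta+2(2^{n-1}-1)\delta$. ∎

From now on we use the convention $0^t=0$ for every real $t$.

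**Lemma 5.3.** *Let $\pi,\pi'$ be probability measures with densities $p,q$. Put $w=q/p$ on $G=\{p>0,\ p/2\le q\le2p\}$, and $w=0$ elsewhere. Then $w\pi\le\pi'$ as measures, $\pi(G^c)\le36H^2(\pi,\pi')$, and*

$$
\int w^t\,d\pi\le1+C_tH^2(\pi,\pi')\qquad\text{for all }t\in\mathbb R .
$$

*Proof.* The first claim is clear. Outside $G$ we have $p+q\le18(\sqrt p-\sqrt q)^2$, so $\pi(G^c)+\pi'(G^c)\le36H^2$. On $G$, Taylor's formula gives $w^t\le1+t(w-1)+C_t(\sqrt w-1)^2$. Integrate this over $G$, noting that $\int_G(w-1)\,d\pi=\pi(G^c)-\pi'(G^c)$. ∎

### 5.2 Small local distances

The following is the central step.

**Proposition 5.4.** *There exist $\varepsilon>0$ and $C$, depending only on $\Delta,M$, with the following property. If $U\subset V$ is finite and $h_v\le\varepsilon$ for all $v\notin U$, then*

$$
R_{1/2}(L_{\lambda^U}\|L_{\mu^U})\le C\sum_{v\notin U}h_v^2 .
$$

*Proof.* Denote the sum on the right by $\Sigma$.

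(i) *Reduction to a finite graph.* For a finite $\Lambda\supset U$, the field $X|_\Lambda$ is the superposition of the nonzero restrictions of the clusters to $\Lambda$. It satisfies (A1)–(A3) on the induced graph. Its windows are subsets of the $W_v$, so its local distances are at most $h_v$. Since $R_{1/2}$ converges as $\Lambda\uparrow V$, we may assume that $V$ is finite.

(ii) *Intermediate intensities.* For $v\in V'=V\setminus U$, define the block $A_v=B_v\setminus U$. Almost every cluster not meeting $U$ lies in some block. Choose a colouring $\chi:V'\to\{1,\dots,D\}$ in which distinct sites within distance 2 have different colours. Blocks of the same colour are then disjoint.

Write $u\prec v$ if $\chi(u)<\chi(v)$ and $A_u\cap A_v\neq\emptyset$. The *ancestors* of $v$ are its predecessors in the transitive closure of $\prec$. They lie within distance $2D$ of $v$, so there are at most $K=K(\Delta)$ of them. Call $I\subset V'$ *closed* if it contains the ancestors of its members.

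Let $\nu^I$ equal $\mu$ on the clusters lying in some $A_u$ with $u\in I$, and $\lambda^U$ on all others. Then $\nu^\emptyset=\lambda^U$ and $\nu^{V'}=\mu^U$. With $I=\{u:u\prec v\}$, define

$$
\pi_v=L_{(\nu^I)_{A_v}},\qquad \pi'_v=L_{\mu_{A_v}} .
$$

The law $\pi_v$ does not change if $I$ is enlarged by sites other than $v$ of colour at most $\chi(v)$, because the added blocks are disjoint from $A_v$. At most $D$ sites satisfy $u\prec v$. Lemmas 5.1 and 5.2 therefore give

$$
H(\pi_v,\pi_v')\le2^{D+1}e^{MD/2}h_v. \tag{5.1}
$$

Let $w_v$ be the function provided by Lemma 5.3 for $\pi_v,\pi'_v$.

(iii) *Resampling.* Let $\kappa_v(s,\cdot)$ be a regular conditional distribution of a Poisson pattern with intensity $\mu_{A_v}$, given that its sum is $s$. We choose a version that, for every $s$ vanishing outside $A_v$, is carried by the patterns of clusters lying in $A_v$ with sum $s$. On the exceptional null set, use the pattern $\{s\}$, or the empty pattern if $s=0$.

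Start from $\eta\sim P_{\lambda^U}$ and update the sites of $V'$ in order of increasing colour. The update at $v$ removes all current clusters lying in $A_v$ and records their sum $s_v$. It then inserts a sample from $\kappa_v(s_v,\cdot)$, generated with an independent uniform variable $\zeta_v$. The total sum $X$ never changes.

An update at $u$ can insert or remove a cluster lying in $A_v$ only if $A_u\cap A_v\neq\emptyset$. By induction on the colour, $s_v$ is therefore unchanged if we omit earlier updates at sites that are not ancestors of $v$. For a closed set $I$, let $\eta^I$ be the pattern obtained by performing only the updates in $I$.

(iv) *Change of measure.* We claim that for every closed $I$ and every measurable $F\ge0$,

$$
E\Big[F(\eta^I)\prod_{u\in I}w_u(s_u)\Big]\le\int F\,dP_{\nu^I}. \tag{5.2}
$$

This is trivial for $I=\emptyset$. Otherwise, let $v\in I$ have maximal colour. Then $I'=I\setminus\{v\}$ is closed, and $\eta^I$ arises from $\eta^{I'}$ by the update at $v$. By induction, it suffices to consider this one update, with weight $w_v(s_v)$, applied to a pattern of law $P_{\nu^{I'}}$.

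Under that law, the clusters lying in $A_v$ are independent of the others, and their sum has law $\pi_v$. The weighted law of the sum is $w_v\pi_v\le\pi_v'$. The weighted law of the inserted pattern is hence at most $\int\kappa_v(s,\cdot)\,\pi'_v(ds)=P_{\mu_{A_v}}$. The other clusters have the same intensity under $\nu^{I'}$ and $\nu^I$. This proves (5.2).

(v) *Moments of the weight.* Define

$$
Z_j=\prod_{\chi(v)=j}w_v(s_v),\qquad Y_j=Z_1\cdots Z_j,\qquad Y_0=1,\qquad Y=Y_D .
$$

Take $I=\{u:\chi(u)<j\}$. The sums $s_v$ with $\chi(v)=j$ are functions of $\eta^I$. Under $P_{\nu^I}$ these functions are independent, with laws $\pi_v$. Thus (5.2), Lemma 5.3 and (5.1) give, for every real $t$,

$$
E[Y_{j-1}Z_j^t]\le\prod_{\chi(v)=j}\int w_v^t\,d\pi_v\le e^{C_t\Sigma}.
$$

By the Cauchy–Schwarz inequality,

$$
EY_j^t\le\big(E[Y_{j-1}Z_j^{2t}]\big)^{1/2}\big(EY_{j-1}^{2t-1}\big)^{1/2}.
$$

Induction on $j\le D$, for all $t$ simultaneously, yields $EY_j^t\le e^{C_t\Sigma}$ with new constants $C_t$. In particular,

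$$
E[Y^{-1};\,Y>0]\le e^{C\Sigma}. \tag{5.3}
$$

(vi) *Positivity of the weight.* Let $F_v$ be the event that $w_v(s_v)=0$ while $w_u(s_u)>0$ for all ancestors $u$ of $v$. If no $F_v$ occurs, then $Y>0$. Nonzero weights are at least $1/2$. Applying (5.2) to the set of ancestors of $v$, and then Lemma 5.3 and (5.1), we obtain

$$
p_v:=P(F_v)\le2^K\pi_v\{w_v=0\}\le Ch_v^2 .
$$

The event $F_v$ is determined by the variables $\zeta_u$ and the clusters of $\eta$ within distance $2D+1$ of $v$. It is therefore independent of the family of all $F_u$ with $u$ at distance more than $4D+2$ from $v$. The remaining sites number at most $K'=K'(\Delta)$, where $K'\ge1$.

The Lovász local lemma [AS16, Lemma 5.1.1] states the following. If numbers $y_v\in[0,1)$ satisfy $p_v\le y_v\prod_{u\sim v}(1-y_u)$, with $\sim$ denoting the dependency relation, then no $F_v$ occurs with probability at least $\prod_v(1-y_v)$.

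Choose $\varepsilon$ so that $p_v\le1/(4K')$ for all $v\in V'$. Then $y_v=2p_v$ satisfies the hypothesis, and

$$
P(Y>0)\ge\prod_v(1-2p_v)\ge e^{-C\Sigma}. \tag{5.4}
$$

(vii) *Conclusion.* Let $p,q$ be densities of $L_{\lambda^U},L_{\mu^U}$ with respect to a common measure. The updates preserve $X$, which has density $p$. Hence (5.2) with $I=V'$, applied to functions of the total sum, gives $E(Y\mid X)\le q(X)/p(X)$. By Jensen's inequality, $\int\sqrt{pq}\ge E\sqrt Y$. By Hölder's inequality,

$$
P(Y>0)\le\big(E\sqrt Y\big)^{2/3}\big(E[Y^{-1};\,Y>0]\big)^{1/3}.
$$

Together with (5.3) and (5.4), this shows that $\int\sqrt{pq}\ge e^{-C\Sigma}$. ∎

### 5.3 Proof of Theorem 3.1

Use the colouring of Section 4.3. Data processing and additivity show that $R_\alpha(L_\lambda\|L_\mu)$ is at least the sum of the window divergences of any one colour. Averaging over the colours gives

$$
R_\alpha(L_\lambda\|L_\mu)\ge\frac1m\sum_vR_\alpha(L^v_\lambda\|L^v_\mu),\qquad\alpha>0. \tag{5.5}
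$$

The lower bound follows because $R_{1/2}\ge2H^2$.

For the upper bound we may assume that $\sum_vh_v^2<\infty$. Then $U=\{v:h_v>\varepsilon\}$ satisfies $|U|\le\varepsilon^{-2}\sum_vh_v^2$. The event that $X$ vanishes on $U$ has probability at least $e^{-M|U|}$ under both laws. By (A3), the conditional laws given this event are $L_{\lambda^U}$ and $L_{\mu^U}$. Restricting the Hellinger integral to the event gives

$$
R_{1/2}(L_\lambda\|L_\mu)\le2M|U|+R_{1/2}(L_{\lambda^U}\|L_{\mu^U}).
$$

Proposition 5.4 completes the proof for $\alpha=1/2$. The other orders follow from (2.1). ∎

### 5.4 Proof of Theorem 3.2

The lower bound is (5.5). For the upper bound we may assume that $\alpha\ge2$ and, as in step (i) above, that $V$ is finite. We need two inequalities, valid for $\gamma\ge2$.

First, the Cauchy–Schwarz inequality gives the weak triangle inequality of [Mir17],

$$
(\gamma-1)R_\gamma(P\|Q)\le(\gamma-\tfrac12)R_{2\gamma}(P\|P')+(\gamma-1)R_{2\gamma-1}(P'\|Q).
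$$

Hence

$$
J_\gamma(P,Q)\le\tfrac32\big(J_{2\gamma}(P,P')+J_{2\gamma}(P',Q)\big). \tag{5.6}
$$

Second, if an event $G$ satisfies $P(G),Q(G)\ge a>0$, then

$$
R_\gamma\big(P(\cdot\mid G)\,\|\,Q(\cdot\mid G)\big)\le a^{-\gamma-1}R_\gamma(P\|Q). \tag{5.7}
$$

To see this, assume $P\ll Q$. Put $\phi=dP/dQ$, $y=P(G)/Q(G)\ge a$, and $\psi(t)=t^\gamma-1-\gamma(t-1)\ge0$. Then

$$
E_Q[(\phi/y)^\gamma\mid G]-1=y^{-\gamma}\big(E_Q[\psi(\phi)\mid G]-\psi(y)\big)\le a^{-\gamma-1}\big(E_Q\phi^\gamma-1\big).
$$

Now (5.7) follows from the inequality $1+Nt\le(1+t)^N$ for $N\ge1$ and $t\ge0$.

Take $U=\emptyset$ in step (ii) of Section 5.2. Repeat the proofs of Lemmas 5.1 and 5.2, using (5.7) for the conditioning and (5.6) in place of the triangle inequality. Each of the at most $D$ gluing steps multiplies the order by at most 4. In place of (5.1) we obtain

$$
J_\gamma(\pi_v,\pi_v')\le C_\gamma J_{4^{D+1}\gamma}(L^v_\lambda,L^v_\mu).
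$$

Let $L^{(j)}=L_{\nu^I}$ for $I=\{u:\chi(u)\le j\}$. The laws $L^{(j-1)}$ and $L^{(j)}$ arise from $\bigotimes_{\chi(v)=j}\pi_v$ and $\bigotimes_{\chi(v)=j}\pi_v'$ by summing the coordinates and adding a common independent term. Thus

$$
J_\gamma(L^{(j-1)},L^{(j)})\le\sum_{\chi(v)=j}J_\gamma(\pi_v,\pi'_v).
$$

Since $L^{(0)}=L_\lambda$ and $L^{(D)}=L_\mu$, at most $D$ further applications of (5.6) prove the claim. ∎

### 5.5 Proof of Theorem 3.3

Part (i) is immediate from Theorem 3.1, and it implies the necessity in (ii).

For sufficiency, let $U$ be a finite set containing $\{v:h_v>\varepsilon\}$. Write $\lambda=\lambda^U+\lambda'$, and define the finite measures

$$
\lambda''=\sum_{v\in U}\lambda_{B_v},\qquad\mu''=\sum_{v\in U}\mu_{B_v}.
$$

By (A1) we have $\lambda'\le\lambda''$, so $L_{\lambda'}\ll L_{\lambda''}$. Lemma 5.1 and the assumption $L^v_\lambda\ll L^v_\mu$ give $L_{\lambda_{B_v}}\ll L_{\mu_{B_v}}$. Taking convolutions, we obtain $L_{\lambda''}\ll L_{\mu''}$.

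The measure $\mu^U+\mu''$ has a bounded density with respect to $\mu$, equal to 1 outside a set of finite $\mu$-measure. Its Hellinger distance from $\mu$ is therefore finite, and $P_{\mu^U+\mu''}\ll P_\mu$ by [Les24, Theorem 5.5]. Hence

$$
L_{\mu^U}*L_{\lambda'}\ \ll\ L_{\mu^U+\mu''}\ \ll\ L_\mu .
$$

Since $L_\lambda=L_{\lambda^U}*L_{\lambda'}$, every $L_\mu$-null set has $L_\lambda$-probability at most the total variation distance between $L_{\lambda^U}$ and $L_{\mu^U}$. By Proposition 5.4, this distance tends to zero as $U\uparrow V$. ∎

### 5.6 Proof of Theorem 4.4

Here constants may depend on $a,b,k,d$. Let $r$ be the diameter of the ball and $\bar k=\int k$, and define

$$
c_n^f(x_1,\dots,x_n)=\int f(z)\prod_{i=1}^nk(x_i-z)\,dz .
$$

The intensity $\lambda$ of $n$-point clusters has density $e^{-\bar k}c_n^f/n!$, and (A1)–(A3) hold. The same is true for the intensity $\mu$ associated with $g$. These two intensities are equivalent and locally finite, so the window marginals are equivalent. By Theorems 3.1 and 3.3, it suffices to prove that $\sum_vh_v^2\asymp\|u\|_*^2$ for $u=f-g$.

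(i) *Fourier estimates.* Put $T_n=\int(c_n^u)^2\,dx$. For $y=(y_2,\dots,y_n)$, let $k_y(x)=k(x)\prod_{i\ge2}k(x+y_i)$. Plancherel's formula gives

$$
T_n=\int\|u*k_y\|_{L^2}^2\,dy=\int|\hat u|^2\,(|\hat k|^2)^{*n}\,d\xi .
$$

This is valid whenever $\hat u$ is locally square integrable. That is the case if $\|u\|_*<\infty$. It is also the case if $T_2<\infty$, because $\hat k_y$ has no zeros in a given ball when $|y|$ is slightly less than $r$.

Let $\omega(\xi)=(1+|\xi|)^{-d-1}$, so that $\omega*\omega\le C\omega$. The asymptotics of Bessel functions give

$$
|\hat k(\xi)|^2=c|\xi|^{-d-1}\Big(\cos^2\big(\pi r|\xi|-\tfrac{(d+1)\pi}4\big)+o(1)\Big).
$$

Thus $|\hat k|^2\le C\omega$. Since $|\hat k|^2$ is bounded below near the origin and positive almost everywhere, we also have $|\hat k|^2*|\hat k|^2\ge c\,\omega$. Therefore

$$
T_2\ge c\|u\|_*^2,\qquad T_n\le C^n\|u\|_*^2. \tag{5.8}
$$

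(ii) *Lower bound.* Regard $W_v$ as a cube. Let $\Phi$ be the sum of a test function $\phi$ over the points, or over the ordered pairs of distinct points, in $W_v$. The correlation functions up to order 4 are bounded, so $E\Phi^2\le C\|\phi\|_{L^2}^2$ under both laws. By the Cauchy–Schwarz inequality, the two means of $\Phi$ differ by at most $Ch_v\|\phi\|_{L^2}$.

The first two correlation functions are $c_1^f$ and $c_2^f+c_1^f\otimes c_1^f$. It follows that $\|c_2^u\|_{L^2(W_v^2)}\le Ch_v$. The sets $W_v^2$ cover the support of $c_2^u$, so $T_2\le C\sum_vh_v^2$.

(iii) *Upper bound.* Let $A$ be the cube of side $7r$ concentric with $W_v$. Every cluster meeting $W_v$ lies in $A$, so $h_v\le H(L_{\lambda_A},L_{\mu_A})$. Put $\sigma=\mu_A-\lambda_A$ and $\lambda_t=\lambda_A+t\sigma$ for $0\le t\le1$.

The one-point clusters of $\lambda_t$ have density at least $a_0=a\bar ke^{-\bar k}$. Hence $L_{\lambda_t}=\Pi*N_t$, where $\Pi$ is the Poisson law with intensity $a_0$ on $A$ and $N_t$ is a probability measure. The multivariate Mecke equation [LP18, Theorem 4.4] gives $\sigma*\Pi=\psi\Pi$ with $\psi=\sum_{n\ge1}\psi_n$. Here $\psi_n$ is the sum of $-a_0^{-n}e^{-\bar k}c_n^u$ over all $n$-point subsets of the pattern. Consequently,

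$$
\frac{d}{dt}L_{\lambda_t}=\big(\sigma-\sigma(S)\delta_0\big)*L_{\lambda_t}=\big((\psi-E_\Pi\psi)\Pi\big)*N_t .
$$

The score of $t\mapsto L_{\lambda_t}$ is thus a conditional expectation of $\psi-E_\Pi\psi$, and the Fisher information is at most $E_\Pi\psi^2$. Integrating along the path yields $h_v^2\le\frac18E_\Pi\psi^2$.

Classify pairs of $n$-point subsets by the size $j$ of their intersection. The Mecke equation and the Cauchy–Schwarz inequality give

$$
E_\Pi\psi_n^2\le\sum_{j=0}^n\frac{a_0^{-j}|A|^{n-j}}{j!\,((n-j)!)^2}\,\|c_n^u\|^2_{L^2(A^n)}\le\frac{C^n}{n!}\|c_n^u\|^2_{L^2(A^n)} .
$$

Moreover $E_\Pi\psi^2\le\sum_n2^nE_\Pi\psi_n^2$, and every point belongs to $7^d$ of the cubes $A$. Summing over $v$ and using (5.8), we obtain

$$
\sum_vh_v^2\le\sum_{n\ge1}\frac{C^n}{n!}T_n\le C'\|u\|_*^2 .
$$

Together with (ii) and (5.8), this proves the theorem. ∎

## 6 Conclusions

For Poisson superpositions of finite range, bounded load and no cancellation, distinguishability is a local property. The marginals on windows of a fixed size determine absolute continuity and singularity exactly. They determine Rényi divergences of order in $(0,1)$, optimal error exponents, and Fisher information up to constant factors. This answers the question raised in [Les24] for finite-range cluster processes, infinitely divisible Cox processes, shot noises, and Boolean models under these assumptions.

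Some problems remain open. The upper bound in Theorem 3.2 uses a local divergence of higher order, and it is not shown here that the Kullback–Leibler divergence is comparable to the sum of its local versions. Thomas and Hawkes processes have clusters of unbounded diameter, and Matérn hard-core thinnings are not superpositions, so these models are not covered. The examples of Section 3.4 show that results for them must use further features of the models.

## References

[AS16] N. Alon and J. H. Spencer. *The Probabilistic Method*, 4th ed. Wiley, 2016.

[BD09] L. Bogachev and A. Daletskii. Poisson cluster measures: quasi-invariance, integration by parts and equilibrium stochastic dynamics. *J. Funct. Anal.* 256:432–478, 2009.

[BLM96] A. J. Baddeley, M. N. M. van Lieshout, and J. Møller. Markov properties of cluster processes. *Adv. Appl. Probab.* 28:346–355, 1996.

[Bro71] M. Brown. Discrimination of Poisson processes. *Ann. Math. Statist.* 42:773–776, 1971.

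[CSKM13] S. N. Chiu, D. Stoyan, W. S. Kendall, and J. Mecke. *Stochastic Geometry and its Applications*, 3rd ed. Wiley, 2013.

[DDF21] M. Ding, C. Daskalakis, and S. Feizi. GANs with conditional independence graphs: on subadditivity of probability divergences. *AISTATS*, 2021. arXiv:2003.00652.

[DP17] C. Daskalakis and Q. Pan. Square Hellinger subadditivity for Bayesian networks and its applications to identity testing. *COLT*, 2017. arXiv:1612.03164.

[DV08] D. J. Daley and D. Vere-Jones. *An Introduction to the Theory of Point Processes*, Vol. II, 2nd ed. Springer, 2008.

[EH14] T. van Erven and P. Harremoës. Rényi divergence and Kullback–Leibler divergence. *IEEE Trans. Inform. Theory* 60:3797–3820, 2014.

[Kak48] S. Kakutani. On equivalence of infinite product measures. *Ann. of Math.* 49:214–224, 1948.

[Les24] L. Leskelä. Information divergences and likelihood ratios of Poisson processes and point patterns. arXiv:2404.00294, 2024.

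[Lie75] F. Liese. Eine informationstheoretische Bedingung für die Äquivalenz unbegrenzt teilbarer Punktprozesse. *Math. Nachr.* 70:183–196, 1975.

[Lie87] F. Liese. Estimates of Hellinger integrals of infinitely divisible distributions. *Kybernetika* 23:227–238, 1987.

[LP18] G. Last and M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2018.

[Mir17] I. Mironov. Rényi differential privacy. *IEEE Computer Security Foundations Symposium*, 2017.

[Nea01] R. M. Neal. Annealed importance sampling. *Stat. Comput.* 11:125–139, 2001.

[Tak90] Y. Takahashi. Absolute continuity of Poisson random fields. *Publ. Res. Inst. Math. Sci.* 26:629–647, 1990.

[VRF11] C. Varin, N. Reid, and D. Firth. An overview of composite likelihood methods. *Statist. Sinica* 21:5–42, 2011.
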